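\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqm}{\mathbb{F}_{q^m}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dec}{\textsc{Decoding}}
\newcommand{\Dist}{\textsc{Distance}}

\title{Defects of subspaces and the complexity of linear rank-metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

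\begin{abstract}
We study how hard it is to compute the defects of an $\fq$-subspace of an $\fqm$-vector space, and to decode $\fqm$-linear rank-metric codes. We prove that exhaustive search is optimal for both problems, up to a subpolynomial factor in the exponent. Let $\nu$ be the maximum of the length and the extension degree. Under the Exponential Time Hypothesis, decoding up to rank $\nu^\alpha$ requires time $q^{\nu^{1+\alpha-o(1)}}$, for every $0<\alpha\le1$. Under its randomized version, computing the minimum distance, or the sequence of maximum non-zero defects, requires time $q^{\nu^{2-o(1)}}$. We also show that decoding and minimum distance are NP-complete under deterministic reductions, already for rank two, and that recognizing scattered subspaces of $\V(2,q^m)$, that is, two-dimensional MRD codes, is coNP-complete.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

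Let $U$ be an $\fq$-subspace of a $k$-dimensional $\fqm$-vector space $\V(k,q^m)$. Borello, Polverino and Zullo \cite{BPZ} describe the position of $U$ by its sequence of maximum non-zero defects. They show that this sequence carries the generalized rank weights of the associated code and of its dual. It therefore decides whether $U$ is scattered, and whether the code is MRD, near MRD or quasi-MRD. Much recent work is devoted to the existence of subspaces with an extremal sequence; see for instance \cite{BGGMN,GN}.

Here we ask whether the sequence of a given subspace can be found much faster than by trying all candidates. The question is closely tied to the decoding problem for $\fqm$-linear codes, on which rank-based cryptography rests; see \cite{survey}. The interest of the rank metric in that setting comes from the shape of the exponent. For a code of constant rate, the combinatorial algorithms for an error of rank $r$ take time $q^{\Theta(rm)}$ \cite{AGHT,GRS}. This exponent can be quadratic in the length, whereas in the Hamming metric it is at most linear.

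The known lower bounds are far from this. In the Hamming metric, decoding and minimum distance are NP-complete \cite{BMT,Vardy}, and so is the minimum rank problem for spaces of matrices over $\fq$ \cite{BFS}. For $\fqm$-linear codes the closest result is due to Gaborit and Z\'emor \cite{GZ}. They reduce the two Hamming-metric problems to their rank-metric versions by a randomized embedding. In their reduction $m$ is of the order of the square of the length, so it yields a lower bound $2^{\Omega(\sqrt m)}$ at best. We know of no earlier deterministic reduction, and of no earlier lower bound with a superlinear exponent.

Throughout the paper $q$ is a fixed prime power. We write $\Dec$ for the problem of deciding whether a coset of a code in $\fqm^n$ contains a vector of rank at most $r$. We write $\Dist$ for the problem of deciding whether the code has minimum distance at most $r$. The size parameter is $\nu=\max\{m,n\}$.

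\begin{theoremA}
The following hold under deterministic many-one reductions.
\begin{itemize}
\item[1.] $\Dec$ and $\Dist$ are NP-complete, already for $r=2$.
\item[2.] It is coNP-complete to decide whether an $\fq$-subspace of $\V(2,q^m)$ is scattered, and whether an $[n,2]_{q^m/q}$ code with $n\le m$ is MRD.
\end{itemize}
\end{theoremA}

Our main result determines the exponent, under the Exponential Time Hypothesis (ETH).

\begin{theoremB}
Let $0<\alpha\le1$ and $0<\epsilon<1$.
\begin{itemize}
\item[1.] Under ETH, no algorithm solves the instances of $\Dec$ with $r\le\nu^\alpha$ in time $q^{O(\nu^{1+\alpha-\epsilon})}$.
\item[2.] Under randomized ETH, no randomized algorithm solves $\Dist$ in time $q^{O(\nu^{2-\epsilon})}$. The same holds for computing the sequence of maximum non-zero defects of an $n$-dimensional $\fq$-subspace of $\V(k,q^m)$.
\end{itemize}
\end{theoremB}

Exhaustive search solves these problems in time $q^{O(\nu^{1+\alpha})}$ and $q^{O(\nu^2)}$, respectively, so both exponents are best possible. These are worst-case statements, and they say nothing about random instances.

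To prove Theorem B we must pack almost $rm$ independent Boolean constraints into a single rank condition, using only $\fqm$-linear equations. We first express a formula by one multiplication of skew polynomials. We then observe that, for skew polynomials of small degree, the rank over $\fq$ controls the rank over a division ring. Over that division ring, a rank condition of constant size suffices to check a product.

Several ingredients come from elsewhere. The use of Sidon sets to control ratios in a subspace is familiar from the theory of Sidon spaces \cite{BSZ,RRT}. Progression-free sets serve to isolate independent products, as in \cite{CW}, and the link between skew multiplication and matrix multiplication is exploited in \cite{CL}. The passage from decoding to minimum distance adapts the locally dense codes of \cite{DMS}, with subspace polynomials as in \cite{WZ}.

\subsection*{Organization of the paper}
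In Section 1, we fix the notation and relate defects to the minimum distance. In Section 2, we prove a lemma on Sidon sets and deduce Theorem A. In Section 3, we translate formulas into equations in skew polynomials, and these into codes. In Section 4, we prove Theorem B and list what remains open.

\section{Defects and rank-metric codes}

In this section, we recall the notions from \cite{BPZ} that we need and state our conventions on complexity.

\begin{definition}
Let $U$ be an $\fq$-subspace of $\V(k,q^m)$ which spans it over $\fqm$ and has dimension greater than $k$. The \textbf{defect} of an $\fqm$-subspace $T$ is $\dim_{\fq}(U\cap T)-\dim_{\fqm}(T)$. We denote by $\varepsilon_U(t)$ the largest defect of a $t$-dimensional subspace, and by $t_1(U)$ the least $t$ with $\varepsilon_U(t)>0$.
\end{definition}

The sequence of maximum non-zero defects records the jumps of $\varepsilon_U$, and its first term is $\varepsilon_U(t_1(U))$. We regard the positions of the jumps as part of the sequence. A subspace $U$ is \textbf{scattered} if it meets each one-dimensional $\fqm$-subspace in $\fq$-dimension at most one.

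The \textbf{entry space} of $c\in\fqm^n$ is the $\fq$-span of its entries, and the \textbf{rank} $w(c)$ is the dimension of this space. A \textbf{code} is an $\fqm$-subspace $\C$ of $\fqm^n$, and $d(\C)$ is the least rank of a non-zero codeword. The next statement is contained in \cite[Section 2]{BPZ} for non-degenerate codes.

\begin{proposition}\label{prop:t1}
Let $H$ be a $k\times n$ parity-check matrix of rank $k$ of a non-zero code $\C$, and let $U$ be the $\fq$-span of its columns. For $s\le n$, we have $d(\C)\le s$ if and only if there are independent vectors $v_1,\dots,v_s\in\fq^n$ such that $Hv_1,\dots,Hv_s$ are dependent over $\fqm$. In particular, if $d(\C)\ge2$, then $\dim_{\fq}(U)=n$ and $t_1(U)=d(\C)-1$.
\end{proposition}
\begin{proof}
A vector has rank at most $s$ exactly when it is an $\fqm$-combination of $s$ independent vectors of $\fq^n$. This gives the first claim. The case $s=1$ shows that $H$ is injective on $\fq^n$ when $d(\C)\ge2$. For $2\le s\le k+1$, the condition then says that some subspace of dimension $s-1$ has positive defect. Since $d(\C)\le k+1$, the assertion follows.
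\end{proof}

The field $\fqm$ is part of the input of $\Dec$ and $\Dist$. As the characteristic is fixed, finite fields and embeddings between them can be constructed in deterministic polynomial time \cite{Lenstra,Shoup}. Both problems are in NP. Once a subspace containing the entry space has been chosen, they become systems of $\fq$-linear equations, so both can be solved in time $q^{r(m-r)}\nu^{O(1)}$. Similarly, all the $\varepsilon_U(t)$ can be found by listing the $\fq$-subspaces of $U$.

We will present a coset as $\{c\in\C:\kappa(c)=1\}$, where $\kappa$ is an $\fqm$-linear functional on a code $\C$. If $\kappa=0$, we replace it by a fixed negative instance.

A \textbf{formula} is a conjunction of $M\ge2$ clauses, each with three literals. By the sparsification lemma \cite{IPZ}, ETH implies that satisfiability cannot be decided in time $2^{o(M)}$. Randomized ETH implies the same for randomized algorithms with bounded error.

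\section{Scattered subspaces and MRD codes}

In this section, we prove Theorem A. Its main tool will be used again in a non-commutative setting, so we state it over a division ring.

A finite set of non-negative integers is a \textbf{Sidon set} if the differences of its ordered pairs of distinct elements are all different. Sidon sets of size $s$ containing $0$ and with maximum $O(s^2)$ are constructed in \cite{ET}.

\begin{lemma}\label{lem:sidon}
Let $\Sigma$ be a Sidon set with maximum $E$. Let $D$ be a division algebra over $\fq$, and let $P\in\fq[x]$ have degree greater than $2E$. Suppose that $\DD=D[x]/(P)$ is a division ring, where $x$ is central, and put $\A=\sum_{e\in\Sigma}x^eD$. If $A,B\in\A$ are right linearly independent over $D$, and $y\in\DD$ satisfies $yA,yB\in\A$, then $y\in D$.
\end{lemma}
\begin{proof}
We identify the elements of $\A$ with polynomials of degree at most $E$. Replacing $B$ by $B-Ac$ for a suitable $c\in D$, we may assume that $\deg A\ne\deg B$. The right $D$-linear map $(u,v)\mapsto Au-Bv$, on pairs of polynomials of degree at most $E$, goes from dimension $2E+2$ to dimension $2E+1$. Hence $Au=Bv$ for some non-zero $u,v$ of degree at most $E$.

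Let $z\in\DD$ be non-zero with $zA,zB\in\A$. Then $(zA)u=(zB)v$ in $\DD$. Both sides have degree at most $2E$, so this also holds in $D[x]$. Therefore
\[
\deg(zA)-\deg(zB)=\deg v-\deg u=\deg A-\deg B\neq0 .
\]
Since $\Sigma$ is a Sidon set, we obtain $\deg(zA)=\deg A$.

If $y\ne0$, we can thus choose $c\in D$ such that $yA$ and $cA$ have the same leading term. The element $z=y-c$ satisfies $zA,zB\in\A$ and $\deg(zA)<\deg A$. It follows that $z=0$.
\end{proof}

We now turn a space of matrices over $\fq$ into an $\fqm$-linear code. Let $\M$ be a space of matrices over $\fq$ with rows and columns indexed by $0,\dots,T$. Choose a Sidon set $0<e_0<\dots<e_T=E$ and an integer $m>2E$, write $\fqm=\fq(x)$, and put
\[
\C(\M)=\Big\{(z,w):\ z\in\M\otimes\fqm,\ \ w_j=\sum_{i=0}^Tx^{e_i}z_{ij}\ \text{ for }0\le j\le T\Big\}.
\]

\begin{proposition}\label{prop:ranktwo}
The code $\C(\M)$ has no codeword of rank one. It has a codeword of rank two if and only if $\M$ contains a matrix of rank one.
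\end{proposition}
\begin{proof}
A codeword of rank one can be scaled to have entries in $\fq$. The defining equations then force $z=0$, because $E<m$, and this is a contradiction. If $z\in\M$ has rank one, then the $w_j$ are $\fq$-multiples of a single element, and so $(z,w)$ has rank two.

Conversely, scale a codeword of rank two so that its entry space is $\langle1,\lambda\rangle_{\fq}$. Write $z=\alpha+\lambda\beta$ with $\alpha,\beta\in\M$, and $w_j=\alpha'_j+\lambda\beta'_j$ with $\alpha'_j,\beta'_j\in\fq$. Put
\[
A_j=\sum_ix^{e_i}\alpha_{ij}-\alpha_j',\qquad B_j=\sum_ix^{e_i}\beta_{ij}-\beta_j'.
\]
Then $A_j=-\lambda B_j$ for every $j$. Let column $l$ of $z$ be non-zero. The elements $A_l$ and $B_l$ are non-zero, and they are independent over $\fq$ because $\lambda\notin\fq$. The element $y_j=B_j/B_l$ satisfies $y_jA_l=A_j$ and $y_jB_l=B_j$. By Lemma \ref{lem:sidon} with $D=\fq$, we have $y_j\in\fq$. Comparing coefficients, in both $\alpha$ and $\beta$ column $j$ is $y_j$ times column $l$. So $\alpha$ and $\beta$ have rank at most one, and one of them is non-zero.
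\end{proof}

\begin{proof}[Proof of Theorem A]
1. A formula gives a system of quadratic equations in variables $X_1,\dots,X_T$ with values in $\{0,1\}$. For each clause, let $\ell_1,\ell_2,\ell_3$ be the negations of its literals, written as $X_i$ or $1-X_i$. Add a new variable $Y$ and the equations $Y=\ell_1\ell_2$ and $Y\ell_3=0$.

Let $\M$ consist of the symmetric matrices $z$ which satisfy $z_{ii}=z_{0i}$ for all $i$, together with the equations above after replacing $1,X_i,X_iX_j$ by $z_{00},z_{0i},z_{ij}$. A matrix of rank one in $\M$ is a multiple of $vv^\top$ with $v_i^2=v_0v_i$ for all $i$. Hence $v_0\ne0$, and $(v_i/v_0)_i$ is a solution with values in $\{0,1\}$. Conversely, a solution gives a matrix of rank one in $\M$ with $z_{00}=1$.

By Proposition \ref{prop:ranktwo}, the formula is satisfiable if and only if $d(\C(\M))\le2$. This holds if and only if the coset $z_{00}=1$ contains a vector of rank at most two.

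2. The defining equations of $\C(\M)$ give a parity-check matrix $H$ with $k\ge2$ independent rows. Its entries are polynomials in $x$ of degree at most $E$, and they do not depend on $m$. Choose $m=k^2(2E+1)$ and put $y=x^{2E+1}$. Let $U$ be the $\fq$-span of the columns of $H$. By Propositions \ref{prop:t1} and \ref{prop:ranktwo}, $U$ has dimension $n$, and it is scattered if and only if the formula is unsatisfiable. For $u=(u_0,\dots,u_{k-1})\in U$ define
\[
u^*=\Big(\sum_iy^iu_i,\ \sum_iy^{ki}u_i\Big)\in\fqm^2 .
\]
The first coordinate determines $u$, so $U^*=\{u^*:u\in U\}$ has dimension $n\le m$. Moreover,
\[
\det(u^*,v^*)=\sum_{i,j}y^{i+kj}(u_iv_j-u_jv_i).
\]
The summands are polynomials in $x$ with disjoint supports and degree less than $m$. So $u^*,v^*$ are dependent over $\fqm$ exactly when $u,v$ are. Therefore $U^*$ spans $\fqm^2$, and it is scattered if and only if $U$ is.

Finally, a basis of $U^*$ forms the columns of a generator matrix of an $[n,2]_{q^m/q}$ code. This code is MRD, that is, it has minimum distance $n-1$, precisely when $U^*$ is scattered. Membership in coNP is clear.
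\end{proof}

\section{Skew polynomials and rank-metric codes}

The reduction above is far too wasteful for Theorem B. In this section, we replace $\fq$ by a ring of skew polynomials, a single element of which can store a quadratic number of bits.

\subsection{Rank over a division ring}

Let $K=\F_{q^a}\subseteq K'=\F_{q^b}$, and let $R=K'[\sigma]$ be the skew polynomial ring with $\sigma c=c^q\sigma$. It acts on $K'$ by $(\sum c_j\sigma^j)(u)=\sum c_ju^{q^j}$. The ring $R$ is a left and right Ore domain \cite{Ore}, and we denote its division ring of fractions by $D$.

Let $P\in\fq[x]$ be irreducible of degree $g$ coprime to $b$. Then $L=K'[x]/(P)$ is a field with $q^m$ elements, where $m=gb$. Put
\[
R_L=R[x]/(P),\qquad \DD=D[x]/(P),
\]
with $x$ central. The ring $R_L$ is a skew polynomial ring in $\sigma$ over $L$, so it is a domain. Every element of $\DD$ can be written as $h^{-1}f$, and also as $f'h'^{-1}$, with $h,h'\in R$ and $f,f'\in R_L$. Hence $\DD$ is a domain. Being finite-dimensional over $D$, it is a division ring. Note also that $D\cap R_L=R$.

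Each $f=\sum c_j\sigma^j\in R_L$ defines an $\fq$-linear map $K'\to L$ by the same formula as before. We have $(fh)(u)=f(h(u))$ for $h\in R$.

\begin{lemma}\label{lem:rank}
Let $f_1,\dots,f_s\in R_L$ have degree at most $\Delta$ in $\sigma$. If their right $D$-span has dimension at least $\rho$, then
\[
\dim_{\fq}\big(f_1(K')+\dots+f_s(K')\big)\ge\rho(b-\Delta).
\]
\end{lemma}
\begin{proof}
Write $f_i=\sum_{j<g}x^jf_{ji}$ with $f_{ji}\in R$. The matrix $(f_{ji})$ has a $\rho\times\rho$ submatrix $Z$ which is invertible over $D$. It is enough to prove that the kernel of $Z$ on $(K')^\rho$ has $\fq$-dimension at most $\rho\Delta$.

Let $Q$ be the quotient of the left module $R^\rho$ of row vectors by the rows $Z_1,\dots,Z_\rho$ of $Z$. For $e\ge\Delta$, the vectors $\sigma^jZ_i$ with $0\le j\le e-\Delta$ are independent over $K'$ and have degree at most $e$. So the image in $Q$ of the vectors of degree at most $e$ has dimension at most
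\[
\rho(e+1)-\rho(e-\Delta+1)=\rho\Delta.
\]
Hence $\dim_{K'}Q\le\rho\Delta$.

Each vector $u$ in the kernel gives a $K'$-linear functional $(h_j)\mapsto\sum h_j(u_j)$ on $Q$. We claim that $\fq$-independent vectors $u^{(i)}$ give $K'$-independent functionals. Otherwise, take a shortest relation between the functionals, with coefficients $c_i$ one of which is $1$. Applying it to the row vectors with a single non-zero entry $\sigma^j$, we get
\[
\sum_ic_i^{q^{-j}}u^{(i)}=0\quad\text{for all }j.
\]
These conditions are also equivalent to the relation, so the $c_i^q$ give a relation too. By minimality $c_i^q=c_i$ for all $i$, against the independence of the $u^{(i)}$. The claim gives the required bound.
\end{proof}

\subsection{From formulas to product systems}

The following problem is the bridge between formulas and codes.

\begin{definition}
A \textbf{product system} with parameters $(a,b,\Lambda)$ has three unknowns $f,t,h\in R[x]$. They have degree less than $\Lambda$ in $x$, and degree at most $a$, $a$ and $2a$ in $\sigma$, respectively. The system consists of the equation
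\[
h=ft
\]
and of any set of affine equations over $K'$ in the coefficients of the monomials $x^i\sigma^j$ in $f$, $t$ and $h$.
\end{definition}

A set of non-negative integers is \textbf{progression-free} if $s+s'=2s''$ holds in it only when $s=s'=s''$. Behrend's construction \cite{Behrend} gives, in polynomial time, such a set of any size $N$ with maximum at most $N2^{O(\sqrt{\log N})}$.

\begin{proposition}\label{prop:system}
There is an absolute constant $T$ with the following property. Consider a formula with $M$ clauses, and progression-free sets
\[
S=\{s_0,\dots,s_{N-1}\},\qquad S'=\{s'_0,\dots,s'_{N'-1}\},\qquad N'N^2\ge3M .
\]
Let $a>2\max S$, let $b$ be a multiple of $a$, and let $\Lambda=2T^2(1+\max S')$. Then one can construct, in time polynomial in $M$, $b$ and $\Lambda$, a product system with parameters $(a,b,\Lambda)$ which is solvable if and only if the formula is satisfiable.
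\end{proposition}
\begin{proof}
We pass through three intermediate languages. At each step the number of unknowns is bounded by an absolute constant. To express a constraint means to give constraints of the next language, possibly with auxiliary unknowns, which are solvable exactly when the given one holds.

\smallskip\noindent\emph{Step 1: arrays.}
An array has entries in $\fq$ and positions $(l,i,j)$, with $0\le l<N'$ and $0\le i,j<N$. We call $(l,i)$ the row and $j$ the column. Denote by $*$ the entrywise product.

Give each of the $3M$ occurrences of a literal its own position in an unknown array $X$. Let $\pi_0$ be a permutation of the positions whose cycles are the sets of occurrences of the variables, the unused positions being fixed. Choose distinct positions $p_1,\dots,p_M$. For $e=1,2,3$, let $\pi_e$ be a permutation which moves the $e$-th literal of clause $c$ to $p_c$, for every $c$. Let the constant array $B_e$ have at $p_c$ the entry $1$ if that literal is positive, and $0$ otherwise. Let $J$ be the indicator array of $\{p_1,\dots,p_M\}$. Consider the equations
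\begin{equation}\label{eq:arrays}
X=\pi_0X,\qquad J*(\pi_1X-B_1)*(\pi_2X-B_2)*(\pi_3X-B_3)=0 .
\end{equation}
A satisfying assignment gives a solution. Conversely, the first equation assigns an element of $\fq$ to each variable. Declare the variable true if this element is $1$. By the second equation, each clause then has a true literal.

We simplify the permutations by the classical three-stage routing argument \cite{Benes}. Call $(l,\,i+j\bmod N)$ the diagonal of the position $(l,i,j)$. A position is determined by its column and its diagonal. Given a permutation $\pi$, form a bipartite multigraph with one edge for each position $p$, joining the column of $p$ to the column of $\pi(p)$. It is $N'N$-regular. By K\H{o}nig's theorem, its edges can be properly coloured with the $N'N$ diagonals, in polynomial time. Move $p$ inside its column to the diagonal given by its colour, then inside this diagonal to the column of $\pi(p)$, and then inside this column to $\pi(p)$. Each of the three moves is a permutation. The first and the last preserve columns. The second is conjugate to a column-preserving permutation by the shear
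\[
(l,i,j)\longmapsto(l,\,i,\,i+j\bmod N).
\]
So \eqref{eq:arrays} is expressed by a bounded number of entrywise sums and products, constant arrays, column-preserving permutations and shears.

\smallskip\noindent\emph{Step 2: vectors over $K$.}
We now use unknown vectors $u=(u_{l,i})\in K^{N'N}$, with three kinds of constraints:
\begin{itemize}
\item[(V1)] affine equations over $K$ in the entries of the unknown vectors;
\item[(V2)] $v_{l,i}=\Phi(u_{l,i})$ for all $l,i$, where $\Phi:K\to K$ is a given $\fq$-linear map;
\item[(V3)] $w_{l,i}=u_{l,i}v_{l,i}$ for all $l,i$.
\end{itemize}
Write $K=\fq(\theta)$, and encode an array $X$ by the vector
\[
[X]_{l,i}=\sum_jX_{l,i,j}\,\theta^{s_j}.
\]
A vector is of this form exactly when its entries are fixed by a projection onto the span of the $\theta^{s_j}$. This is a constraint (V2). Sums and constant arrays are given by (V1).

Define $\Phi_0$ on the basis $1,\theta,\dots,\theta^{a-1}$ by sending $\theta^{2s_j}$ to $\theta^{s_j}$ and the other elements to zero. Since $S$ is progression-free and $a>2\max S$, we have
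\[
\Phi_0\Big(\big(\textstyle\sum_j\alpha_j\theta^{s_j}\big)\big(\sum_j\beta_j\theta^{s_j}\big)\Big)=\sum_j\alpha_j\beta_j\theta^{s_j}\qquad\text{for all }\alpha_j,\beta_j\in\fq .
\]
Thus the entrywise product is (V3) followed by $\Phi_0$. Suppose next that $Y$ is obtained from $X$ by applying a permutation matrix $A_j$ to column $j$, for every $j$. Then $[Y]$ is obtained by multiplying $[X]$ by the matrix $\sum_j\theta^{s_j}A_j$, which is (V1), and applying $\Phi_0$. Finally, the shear of $X$ is encoded by
\[
\Phi_2\big(\theta^i\,\Phi_1([X]_{l,i})\big),
\]
where $\Phi_1(\theta^{s_j})=\theta^j$ and $\Phi_2(\theta^e)=\theta^{s_{e\bmod N}}$ for $0\le e<a$. Here we use that $2N-2<a$.

\smallskip\noindent\emph{Step 3: polynomials.}
Put $\Lambda_0=1+\max S'$. We now use unknowns in $R[x]$ of degree at most $a$ in $\sigma$ and less than $\Lambda_0$ in $x$. The constraints are affine equations in the coefficients of the unknowns and of their products in pairs. A constant polynomial is an unknown with prescribed coefficients. An unknown $p$ has its coefficients in $K$ exactly when $\sigma^ap=p\sigma^a$, and we impose this on all of them.

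Represent a vector $u$ by
\[
p_u=\sum_{l,i}u_{l,i}\,x^{s'_l}\sigma^{s_i}.
\]
Then (V1) is immediate. As $S$ and $S'$ are progression-free, the coefficient of $x^{2s'_l}\sigma^{2s_i}$ in $p_up_v$ is $u_{l,i}\,v_{l,i}^{q^{s_i}}$. To express (V3), introduce a vector $v'$, and let $\mathbf 1$ be the all-one vector. Require the coefficient of this monomial to be $v_{l,i}$ in $p_{\mathbf 1}p_{v'}$, and to be $w_{l,i}$ in $p_up_{v'}$.

For (V2), recall that every $\fq$-linear map of $K$ is given by an element of $K[\sigma]$ of degree less than $a$. Let $\varphi$ give $\Phi$. Introduce an unknown $p=\sum_{l<N'}x^lp_l$, with $p_l\in K[\sigma]$, and require
\[
p_l(\theta^i)=u_{l,i},\qquad(\varphi p_l)(\theta^i)=v_{l,i}\qquad\text{for all }l,i .
\]
These equations are linear in the coefficients of $p$, $\varphi p$, $p_u$ and $p_v$. Since $1,\theta,\dots,\theta^{N-1}$ are independent over $\fq$, they express (V2).

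\smallskip\noindent\emph{Step 4: a single product.}
Let $g_0,\dots,g_{T-1}$ be the unknowns of Step 3, and put
\[
f=\sum_ix^{2\Lambda_0i}g_i,\qquad t=\sum_jx^{2\Lambda_0Tj}g_j .
\]
That $f$ and $t$ have this form is a set of linear conditions on their coefficients. In
\[
h=ft=\sum_{i,j}x^{2\Lambda_0(i+Tj)}g_ig_j
\]
the summands have disjoint supports in $x$, all below $\Lambda$. So every constraint of Step 3 is an affine equation in the coefficients of $f$, $t$ and $h$.
\end{proof}

\subsection{From product systems to codes}

We now check the equation $h=ft$ by a rank condition of constant size over $D$.

\begin{proposition}\label{prop:code}
Consider a product system with parameters $(a,b,\Lambda)$, where $b>2a$. Let $g\ge3(\Lambda+10)$ be coprime to $b$, and let $m=gb$. One can construct in polynomial time a code $\C_0\subseteq\fqm^n$, with $n=(14\Lambda+6)b$ and $\dim\C_0\le13\Lambda a$, and a linear functional $\kappa$ on $\C_0$ such that the following hold.
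\begin{itemize}
\item[1.] If the system is solvable, then some codeword $c$ has $\kappa(c)=1$ and $w(c)\le6b$.
\item[2.] If it is not, then every codeword $c$ with $\kappa(c)\neq0$ has $w(c)\ge7(b-2a)$.
\end{itemize}
\end{proposition}
\begin{proof}
Identify $\fqm$ with $L$. Put $B=\Lambda+10$, and consider the Sidon set $\Sigma=\{0,1,3,7\}$.

The variables of the code are $\kappa\in L$ and, for $0\le i<\Lambda$, elements $f_i,t_i,h_i,V_i\in R_L$. The $f_i,t_i$ have degree at most $a$ in $\sigma$, and the $h_i,V_i$ have degree at most $2a$. Write $f=\sum x^if_i$, $t=\sum x^it_i$ and $h=\sum x^ih_i$. We impose the affine equations of the product system on the coefficients of the $f_i,t_i,h_i$, which now lie in $L$, after multiplying their constant terms by $\kappa$. We also impose
\begin{equation}\label{eq:link}
\sum_ix^iV_i=x^8t+x^9h .
\end{equation}
These equations are linear over $L$. Their solution space has dimension at most $1+4\Lambda(2a+1)\le13\Lambda a$.

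To a solution we attach the following $14\Lambda+6$ elements of $R_L$, where $e\in\Sigma$ and $0\le i<\Lambda$:
\begin{equation}\label{eq:list}
\begin{gathered}
x^e\kappa,\qquad x^ef_i,\qquad x^et_i,\qquad x^eh_i,\\
F=x^8\kappa+x^9f,\qquad F'=x^BF+x^{B-1}\kappa,\\
V_i,\qquad V_i'=x^BV_i+x^{B-1}t_i .
\end{gathered}
\end{equation}
The codeword $c$ consists of the values of these elements on a fixed $\fq$-basis of $K'$. It depends $L$-linearly on the solution. It also determines the solution, because all degrees in $\sigma$ are less than $b$. This defines $\C_0$ and $\kappa$. The entry space of $c$ is the sum of the images of $K'$ under the elements \eqref{eq:list}.

\smallskip
1. Given a solution of the product system, take $\kappa=1$ and $V_i=Ft_i$. Then \eqref{eq:link} holds and $V_i'=F't_i$. Since $f_i,t_i,h_i\in R$, the entry space lies in
\[
\sum_{e\in\Sigma}x^eK'+F(K')+F'(K'),
\]
which has dimension at most $6b$.

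\smallskip
2. Suppose that $\kappa(c)\neq0$ and $w(c)<7(b-2a)$. We show that the system is solvable. After scaling, we have $\kappa=1$. By Lemma \ref{lem:rank}, the right $D$-span $W$ of the elements \eqref{eq:list} has dimension at most $6$. It contains the four-dimensional space $\A=\sum_{e\in\Sigma}x^eD$.

Let $y$ be one of the $f_i,t_i,h_i$. Then $y\A\subseteq W$. The right $D$-linear map $A\mapsto yA$ from $\A$ to $W/\A$ has a kernel of dimension at least two. By Lemma \ref{lem:sidon}, $y$ lies in $D$, and hence in $R$.

We now view the elements of $\DD$ as polynomials in $x$ over $D$ of degree less than $g$. The polynomial $F$ has lowest term $x^8$ and degree at most $B-2$. The polynomial $F'$ has lowest term $x^{B-1}$ and degree at most $2B-2$. Therefore
\[
W=\A\oplus FD\oplus F'D ,
\]
and in particular $\deg V_i\le2B-2$. As $g\ge3B$, no reduction modulo $P$ occurs in $V_i'=x^BV_i+x^{B-1}t_i$. So $V_i'$ has no term of degree less than $B-1$, and its coefficient of $x^{B-1}$ is $t_i$. Since $V'_i\in W$, this forces $V_i'=F't_i$, that is, $V_i=Ft_i$.

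Equation \eqref{eq:link} now reads $x^8t+x^9ft=x^8t+x^9h$. Hence $h=ft$ in $\DD$. Both sides have degree less than $2\Lambda\le g$ in $x$, so the equality holds in $R[x]$. The affine equations hold by construction, and so $(f,t,h)$ solves the product system.
\end{proof}

\section{Consequences on decoding and on the sequence of defects}

In this section, we combine the previous results and prove Theorem B. The two reductions are unconditional, and ETH is only used at the end.

\subsection{Decoding}

Given a formula with $M$ clauses and an integer $1\le N\le\sqrt M$, we fix the parameters in the following order.
\begin{itemize}
\item Put $N'=\lceil3M/N^2\rceil$, and take Behrend sets $S$ and $S'$ of sizes $N$ and $N'$. This determines $\Lambda$, as in Proposition \ref{prop:system}.
\item Choose an even integer $C\ge30$.
\item Let $g$ be the least prime greater than both $C$ and $3(\Lambda+10)$.
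\item Let $a$ be the least integer greater than $2\max S$ and not divisible by $g$, and put $b=Ca$.
\end{itemize}
Then $g$ is coprime to $b$, and
\begin{equation}\label{eq:gap}
7(b-2a)\ge\tfrac{98}{15}\,b>\tfrac{13}2\,b .
\end{equation}

\begin{theorem}\label{thm:dec}
There is a deterministic polynomial-time algorithm which, given a formula with $M$ clauses and an integer $1\le N\le\sqrt M$, produces an instance of $\Dec$ with
\[
r\le N\cdot2^{O(\sqrt{\log M})},\qquad \nu\le\frac MN\cdot2^{O(\sqrt{\log M})} .
\]
This instance has a solution if and only if the formula is satisfiable.
\end{theorem}
\begin{proof}
Take $C=30$ and $r=6b$. By Propositions \ref{prop:system} and \ref{prop:code} and by \eqref{eq:gap}, the coset $\kappa=1$ in $\C_0$ has the required property. Moreover,
\[
b\le N2^{O(\sqrt{\log M})},\qquad \Lambda\le (M/N^2)\,2^{O(\sqrt{\log M})},
\]
and both $m$ and $n$ are $O(\Lambda b)$.
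\end{proof}

\begin{proof}[Proof of Theorem B, part 1]
Apply Theorem \ref{thm:dec} with $N=\lfloor M^{\alpha/(1+\alpha)}\rfloor$. Both $\nu$ and $r^{1/\alpha}$ are then at most $M^{1/(1+\alpha)+o(1)}$. After appending zero coordinates, we may assume that $r\le\nu^\alpha$, while the same bound holds for $\nu$. An algorithm running in time $q^{O(\nu^{1+\alpha-\epsilon})}$ would therefore decide satisfiability in time $2^{o(M)}$.
\end{proof}

\subsection{Minimum distance and defects}

The code $\C_0$ may contain words of small rank with $\kappa=0$. We remove them by attaching a Gabidulin code.

\begin{theorem}\label{thm:dist}
There is a randomized polynomial-time algorithm which, given a formula with $M$ clauses, produces an integer $r\geq2$ and a code $\C$ with $d(\C)\ge r$ and
\[
\nu\le\sqrt M\cdot2^{O(\sqrt{\log M})} .
\]
If the formula is unsatisfiable, then $d(\C)>r$. If it is satisfiable, then $d(\C)=r$ with probability at least $2/3$.
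\end{theorem}
\begin{proof}
Take $N=\lfloor\sqrt M\rfloor$. Then $N'\le12$, so $\Lambda$ is bounded by an absolute constant. Take $C=104\Lambda$, so that $\dim\C_0\le b/8$, and put $r=13b/2$. Note that $m=gb\ge2r$. If $\kappa=0$, the formula is unsatisfiable and we output a fixed code of distance greater than $r$, for $r=2$. So assume that $\kappa\ne0$.

Choose independently and uniformly $c_{m-r}\in\C_0$ with $\kappa(c_{m-r})=1$, and $c_0,\dots,c_{m-r-1}\in\ker\kappa$. For a linearized polynomial $\varphi=\sum_{j\le m-r}\varphi_jX^{q^j}$ over $\fqm$, put
\[
\Theta(\varphi)=\sum_j\varphi_jc_j\in\C_0,\qquad\text{so that}\qquad\kappa(\Theta(\varphi))=\varphi_{m-r}.
\]
Let $\mathrm{ev}(\varphi)\in\fqm^m$ be the vector of the values of $\varphi$ on an $\fq$-basis of $\fqm$, and let
\[
\C=\big\{(\mathrm{ev}(\varphi),\Theta(\varphi))\big\},
\]
where $\varphi$ ranges over all such polynomials. The length of $\C$ and the degree $m$ are $O(b)$, which gives the bound on $\nu$.

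A non-zero $\varphi$ has at most $q^{m-r}$ roots, so $d(\C)\ge r$. If moreover $\varphi_{m-r}=0$, then $w(\mathrm{ev}(\varphi))>r$. If $\varphi_{m-r}\ne0$ and the formula is unsatisfiable, then $w(\Theta(\varphi))>r$ by Proposition \ref{prop:code} and \eqref{eq:gap}. So $d(\C)>r$ for an unsatisfiable formula, whatever the random choices.

Suppose now that the formula is satisfiable. There is $c\in\C_0$ with $\kappa(c)=1$ whose entries lie in an $\fq$-subspace $W_0$ of dimension $6b$. Let $W\supseteq W_0$ be an $\fq$-subspace of $\fqm$ of dimension $r$, with subspace polynomial $\psi_W$. Write
\[
X^{q^m}-X=\psi_W\circ\varphi_W .
\]
Then $\varphi_W$ is monic of degree $q^{m-r}$. Its image is contained in $W$ and has dimension at least $r$, so it equals $W$. If $\Theta(\varphi_W)=c$ for some $W$, then $\C$ contains a word with entry space $W$, and $d(\C)=r$.

The number of choices of $W$ is at least $q^{(b/2)(m-r)}\ge q^{mb/4}$. The polynomials $\varphi_W$ are distinct and monic. Hence the vectors $\Theta(\varphi_W)$ are pairwise independent and uniformly distributed in the set $\{\kappa=1\}$, which has at most $q^{mb/8}$ elements. The number of $W$ with $\Theta(\varphi_W)=c$ thus has mean $\mu\ge q^{mb/8}$ and variance at most $\mu$. By Chebyshev's inequality, it vanishes with probability at most $q^{-mb/8}<1/3$.
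\end{proof}

\begin{proof}[Proof of Theorem B, part 2]
By Theorem \ref{thm:dist}, an algorithm for $\Dist$ running in time $q^{O(\nu^{2-\epsilon})}$ would give a randomized algorithm for satisfiability running in time $2^{o(M)}$. The code $\C$ has minimum distance at least two. So, by Proposition \ref{prop:t1}, $d(\C)=t_1(U)+1$, where $U$ is the $\fq$-span of the columns of a parity-check matrix of $\C$. The same conclusion therefore holds for the sequence of maximum non-zero defects.
\end{proof}

\begin{remark}
The proof shows that the position of the first jump of the sequence is already hard to find. The subspace $U$ is a Delsarte dual of the system $U_\C$ associated with $\C$, and the other end of the sequence is equally hard. Indeed, restricting $\C$ to its support takes polynomial time and preserves all ranks. For the resulting non-degenerate $[n,k]_{q^m/q}$ code, we have $\varepsilon_{U_\C}(k-1)=n-k+1-d(\C)$; see \cite[Section 2]{BPZ}.
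\end{remark}

Our reductions leave three points open. The factor $2^{O(\sqrt{\log M})}$ comes only from the progression-free sets, and we do not know how to remove it. The sharp bound for $\Dist$ uses randomness, although NP-completeness does not. Finally, the subspaces in Theorem A have dimension much smaller than $m$, so that theorem does not cover maximum scattered subspaces.

\begin{question}
Does ETH exclude algorithms running in time $q^{o(\nu^2)}$ for $\Dec$? Can the reduction of Theorem \ref{thm:dist} be made deterministic? Is it coNP-complete to decide whether an $m$-dimensional $\fq$-subspace of $\V(2,q^m)$ is scattered?
\end{question}

\end{document}
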